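\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,total={6.6in,9.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fr}{\mathfrak r}
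\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cf}{cf}

\title{Flimsy Spaces at Finite and Infinite Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A space is \emph{$\kappa$-flimsy} if $\kappa$ is the least number of points that can disconnect it, and any $\kappa$ points do.
Khanfir and Seguin proved that this is impossible for finite $\kappa\geq3$.
We strengthen their theorem and continue it into the transfinite.
An infinite space that no two points or fewer disconnect has non-disconnecting subsets of every finite size.
The existence of an $\aleph_0$-flimsy space is independent of ZFC: there is none if $\fr<\fs$, and there is one if $\fd\leq\fr$.
For every regular uncountable $\kappa$, we construct in ZFC a $\kappa$-flimsy Hausdorff space of cardinality $\kappa$.
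At singular cardinals such spaces exist under GCH, but, relative to large cardinals, they can fail to exist.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Every point cuts the line. No point cuts the circle, but every pair of points does. One may ask for which cardinals this pattern can be repeated.

\begin{definition}\label{def:flimsy}
Let $\kappa$ be a cardinal. A topological space $X$ with $|X|\geq\kappa+2$ is \emph{$\kappa$-flimsy} if, for every $S\subseteq X$ that omits at least two points, $X\setminus S$ is connected when $|S|<\kappa$ and disconnected when $|S|=\kappa$.

For infinite $\kappa$, a space $X$ with $|X|\geq\kappa$ is \emph{strongly $\kappa$-flimsy} if its connected subsets with at least two points are exactly the complements of the sets of cardinality less than $\kappa$.
\end{definition}

For finite $\kappa$ this is equivalent to the definition of Khanfir and Seguin \cite{KS}. They proved that $n$-flimsy spaces do not exist for any integer $n\geq3$, and that this remains true when connectedness is replaced by path-connectedness or by big-path-connectedness\footnote{A big path is a continuous map defined on a compact connected linearly ordered space.} \cite[Theorem~1.3]{KS}. For infinite $\kappa$, the clause on omitting two points matters only when $|X|=\kappa$. We call a $\kappa$-flimsy space \emph{large} if $|X|>\kappa$; this is what one gets by reading the definition of \cite{KS} literally at an infinite cardinal.

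The same clause appears in the definition of the \emph{disconnection number}, the least $\kappa$ such that any $\kappa$ points disconnect the space. Spaces in which this number is at most $\aleph_0$ were studied by Stone \cite{Stone}, Nadler \cite[Chapter~IX]{Nadler} and Yang \cite{Yang}. Under suitable regularity assumptions they resemble graphs.

A second line of work starts with Erd\H os \cite{Erdos}, who asked how few connected subsets a connected set can have. Under the continuum hypothesis (CH), Rudin \cite{Rudin} found a connected plane set whose non-degenerate connected subsets all have countable complement. The closest predecessor of our constructions is due to Gruenhage \cite{Gruenhage}. In our terminology, he built a perfectly normal strongly $\aleph_0$-flimsy space under CH, and both Tychonoff and countable Hausdorff examples under weaker axioms, such as Martin's axiom. We know of no earlier result showing that an extra axiom is needed.

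\subsection{Main results}

The finite obstruction of \cite{KS} holds under a much weaker hypothesis: the size of the sets that never disconnect need not be tied to the size of those that always do.

\begin{theorem}[proved in Section~\ref{sn:finite}]\label{thm:finite}
Let $X$ be an infinite topological space such that $X\setminus S$ is connected whenever $|S|\leq2$. Then for every integer $n\geq0$ there is a set $S$ of $n$ points such that $X\setminus S$ is connected. The same holds for path-connectedness and for big-path-connectedness.
\end{theorem}

This implies \cite[Theorem~1.3]{KS} (see Corollary~\ref{cor:KS}), and the circle shows that $2$ cannot be lowered to $1$. For metric continua the statement follows from the theory of the disconnection number. Here no separation or countability axiom is assumed.

Whether the nonexistence extends to $n=\aleph_0$ cannot be decided in ZFC. Below, $\fs$, $\fr$ and $\fd$ are the splitting, reaping and dominating numbers, and $\fc=2^{\aleph_0}$.

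\begin{theorem}[proved in Subsections~\ref{sn:no-omega} and~\ref{sn:omega}]\label{thm:omega}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\fr<\fs$, there is no $\aleph_0$-flimsy topological space.
\item If $\fd\leq\fr$, there is a countable Hausdorff strongly $\aleph_0$-flimsy space.
\end{enumerate}
In particular, the existence of an $\aleph_0$-flimsy space is independent of ZFC.
\end{theorem}

Indeed, $\fr<\fs$ is consistent by Blass and Shelah \cite{BS}, while $\fd\leq\fr$ follows from Martin's axiom. Part~(i) shows that Gruenhage's examples cannot be constructed in ZFC, even if all separation axioms are given up. Since $\fs\leq\fd$, the theorem gives an exact criterion whenever $\fs=\fd$.

Among regular cardinals, $\aleph_0$ is the only one at which ZFC leaves the question undecided.

\begin{theorem}[proved in Subsection~\ref{sn:regular}]\label{thm:regular}
For every regular uncountable cardinal $\kappa$, there is a Hausdorff strongly $\kappa$-flimsy space of cardinality $\kappa$. It can be chosen Tychonoff if and only if $\kappa\geq\fc$.
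\end{theorem}

For example, ZFC proves that there is an uncountable Hausdorff space whose non-degenerate connected subsets are exactly the co-countable ones. An instance of the generalized continuum hypothesis (GCH) gives large examples, at singular cardinals too. The case $\kappa=\aleph_0$ of the next statement is due to Gruenhage.

\begin{theorem}[proved in Subsection~\ref{sn:gch}]\label{thm:gch}
If $\kappa$ is infinite and $2^\kappa=\kappa^+$, there is a Tychonoff strongly $\kappa$-flimsy space of cardinality $\kappa^+$.
\end{theorem}

Under GCH, then, a $\kappa$-flimsy space exists if and only if $\kappa\leq2$ or $\kappa$ is infinite. Finally, regularity cannot be dropped from Theorem~\ref{thm:regular}.

\begin{theorem}[proved in Subsection~\ref{sn:singular}]\label{thm:singular}
If it is consistent that there is a strong cardinal with three measurable cardinals above it, then it is consistent that, for some singular cardinal $\kappa$, there is no $\kappa$-flimsy space.
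\end{theorem}

Some questions remain open. We do not know whether ZFC alone provides \emph{large} examples at regular uncountable cardinals, nor what happens at $\aleph_0$ when $\fs\leq\fr<\fd$, and we do not characterize the singular cardinals that carry examples. Our results at infinite cardinals concern ordinary connectedness only.

\subsection{Cuts and splitting, informally}

Two cuts of a $\kappa$-flimsy space determine four corners. If the boundary of each cut lies almost entirely on one side of the other cut, then some corner has a boundary of size less than $\kappa$, and so it is empty. Hence, whenever two cuts cross, one of them must split the boundary of the other.

For the negative results, we produce so many crossing pairs of cuts that this requirement cannot be met. For the positive results, we rank the prospective boundaries by ordinals, and arrange that each one is split in all possible ways by the cuts of equal or higher rank. This is a form of the tail-splitting sequences studied by Brendle and Raghavan \cite{BR}. The plan of providing, in turn, a separation for each unwanted connected set goes back to \cite{Rudin,Gruenhage}.

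\subsection{Outline}

Section~\ref{sn:prelim} collects standard facts. Section~\ref{sn:finite} deals with finite sets, in the axiomatic setting of \cite{KS}. Section~\ref{sn:obstructions} contains the two nonexistence theorems for infinite cardinals. In Section~\ref{sn:spaces} we turn certain systems of colorings into flimsy spaces, and in Section~\ref{sn:systems} we construct such systems.

\section{Preliminaries}\label{sn:prelim}

\subsection{Connectivity spaces}

In Section~\ref{sn:finite}, $X$ is a set with a distinguished family of subsets, called connected, that satisfies the first three axioms of \cite[Definition~3.1]{KS}:
\begin{enumerate}[label=\bfseries(C\arabic*)]
\item singletons are connected;
\item a union of connected sets with a common point is connected;
\item if $Y$ is connected, $x\in Y$, and $K$ is a component of $Y\setminus\{x\}$, then $Y\setminus K$ is connected.
\end{enumerate}
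The components of a set are its maximal connected subsets; they partition it, by (C1) and (C2). In any topological space, the connected, the big-path-connected and the path-connected subsets each satisfy these axioms \cite[Propositions~4.1, 5.1 and~6.2]{KS}.

\subsection{Set theory}

A set $W$ \emph{splits} a countably infinite set $D$ if $D\cap W$ and $D\setminus W$ are both infinite. We recall three cardinals, all uncountable and at most $\fc$ (see \cite{Blass}):
\begin{itemize}
\item $\fs$ is the least size of a family of subsets of $\omega$ that contains a set splitting any given infinite subset of $\omega$;
\item $\fr$ is the least size of a family of infinite subsets of $\omega$ such that no single set splits all its members;
\item $\fd$ is the least size of a family of maps $\omega\to\omega$ that contains a map eventually dominating any given one.
\end{itemize}
A \emph{club} in a regular uncountable cardinal $\kappa$ is a closed unbounded subset, and a set is \emph{stationary} if it meets every club. Countable intersections of clubs are clubs, and $\kappa$ can be partitioned into $\kappa$ stationary sets \cite[Chapter~8]{Jech}.

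\subsection{Regular open sets and products}

The regular open subsets of a space $X$ form a Boolean algebra, with meet $a\cap b$ and complement $\neg a:=X\setminus\overline a$. We call $a$ \emph{non-trivial} if $a\neq\emptyset,X$. Boundaries satisfy $\partial(\neg a)=\partial a$ and
\begin{equation}\label{eq:corner}
\partial(a\cap b)\subseteq(a\cap\partial b)\cup(b\cap\partial a)\cup(\partial a\cap\partial b).
\end{equation}
So, for $A\subseteq X$, the regular open sets with boundary contained in $A$ form a subalgebra $\cB(A)$. If $C$ is disjoint from $A$, then $a\mapsto a\cap C$ is a Boolean homomorphism $\cB(A)\to\cP(C)$.

We use two facts about products. The first is the Hewitt--Marczewski--Pondiczery theorem: for infinite $\kappa$, a product of at most $2^\kappa$ spaces of density at most $\kappa$ has density at most $\kappa$ \cite[Theorem~2.3.15]{Engelking}. The second is that the closure of an open set $O\subseteq\R^I$ depends on only countably many coordinates. Indeed, $\R^I$ satisfies the countable chain condition, so a maximal disjoint family of basic open subsets of $O$ is countable, and its union is dense in $O$.

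\section{Removing finitely many points}\label{sn:finite}

Throughout this section, $X$ satisfies (C1)--(C3).

\begin{lemma}\label{lem:anchor}
Let $Z\subseteq X$, and let $T\subseteq Z$ be a finite set that meets every component of $Z$. If $K$ is a union of finitely many components of $Z\setminus T$, then $T$ meets every component of $Z\setminus K$.
\end{lemma}

\begin{proof}
Deleting components one at a time, we may assume that $K$ is a single component. We argue by induction on $|T|$. Only the component of $Z$ containing $K$ is affected, so we may also assume that $Z$ is connected. Pick $t\in T$, and let $L$ be the component of $Z\setminus\{t\}$ containing $K$. By (C3), $Z\setminus L$ is connected, and it contains $t$. If $L\cap T=\emptyset$, then $L=K$ and we are done. Otherwise, the induction hypothesis shows that $T\cap L$ meets every component of $L\setminus K$, which also suffices.
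\end{proof}

Let $F\subseteq Z$ be finite. The \emph{cells} of $(Z,F)$ are the singletons of $F$ and the components of $Z\setminus F$. Two distinct cells are \emph{adjacent} if their union is connected.

\begin{lemma}\label{lem:cells}
If $Z$ is connected and $(Z,F)$ has finitely many cells, then the adjacency graph of the cells is connected.
\end{lemma}

\begin{proof}
Let $W$ be a connected union of cells and let $y\in W\cap F$. The components of $W\setminus\{y\}$ are unions of cells, so there are finitely many. Deleting all but one of them by (C3), we obtain:
\begin{equation}\label{eq:attach}
M\cup\{y\}\text{ is connected for every component }M\text{ of }W\setminus\{y\}.
\end{equation}

We argue by induction on $|F|$, the case $F=\emptyset$ being clear. Pick $x\in F$, and let $L$ be a component of $Z\setminus\{x\}$. By induction, the cells contained in $L$ form a connected graph. It remains to show that one of them is adjacent to $\{x\}$. By \eqref{eq:attach}, $L\cup\{x\}$ is connected, so there is a minimal connected union of cells $W$ with $\{x\}\subsetneq W\subseteq L\cup\{x\}$.

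If $W\cap F=\{x\}$, then the components of $W\setminus\{x\}$ are cells, and \eqref{eq:attach} applies. Otherwise, take $y\in W\cap F$ with $y\neq x$. By minimality, $\{x\}$ is a component of $W\setminus\{y\}$, so $\{x,y\}$ is connected by \eqref{eq:attach}.
\end{proof}

Call a finite set $S\subsetneq X$ \emph{removable} if $X\setminus S$ is connected. Suppose that $X$ is connected and $S\neq\emptyset$ is removable. By Lemma~\ref{lem:cells}, the cell $X\setminus S$ of $(X,S)$ is adjacent to some $\{s\}$, so $S\setminus\{s\}$ is removable. Thus
\begin{equation}\label{eq:nogap}
\text{if $X$ is connected, the sizes of the removable sets form an initial segment of }\omega.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We use only (C1)--(C3), so all three versions are proved at once. By \eqref{eq:nogap}, it suffices to refute the existence of a removable set $S$ of maximum size $m\geq2$. Given such a set, let $Y:=X\setminus S$. Then $Y$ is connected, and $Y\setminus\{y\}$ is disconnected for every $y\in Y$.

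Fix distinct $r,y_1\in Y$. Recursively, let $K_i$ be a component of $Y\setminus\{y_i\}$ not containing $r$, and pick $y_{i+1}\in K_i$. The set $Y\setminus K_i$ is connected, contains $r$ and avoids $y_{i+1}$. Hence $K_{i+1}\subseteq K_i\setminus\{y_{i+1}\}$, and $y_j\in K_i$ exactly when $j>i$.

For $1\leq j\leq2m$, put $z_j:=y_{2j}$ and $L_j:=K_{2j}$. Let $F:=\{z_1,\dots,z_{2m}\}$, $L_0:=Y$ and $L_{2m+1}:=\emptyset$. If $j<k$, then $z_j$ and $z_k$ lie in different components of $Y\setminus\{y_{2j+1}\}$. So no two points of $F$ form a connected set.

We claim that $S$ meets every component of $X\setminus F$. Let $x\in Y\setminus F$, say $x\in L_j\setminus L_{j+1}$, and let $F_j$ consist of those of $z_j,z_{j+1}$ that are defined. The component of $x$ in $Y\setminus F_j$ is contained in $L_j\setminus L_{j+1}$ and avoids $F_j$, so it avoids $F$. By hypothesis, $Z:=X\setminus F_j$ is connected. Let $K$ be the union of the components of $Z\setminus S=Y\setminus F_j$ that meet $F$. Then $x\in Z\setminus K\subseteq X\setminus F$, and by Lemma~\ref{lem:anchor} the component of $x$ in $Z\setminus K$ meets $S$. This proves the claim.

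Thus $X\setminus F$ has at most $m$ components. Suppose that $F'\subseteq F$ and that $X\setminus F'$ has finitely many components, and at least two. Among the cells of $(X,F')$, no two components are adjacent, and no two points of $F'$ are adjacent. By Lemma~\ref{lem:cells}, some $z\in F'$ is adjacent to two components, so dropping $z$ from $F'$ lowers the number of components. Starting from $F$, at most $m-1$ such steps lead to a removable set of size at least $m+1$. This is a contradiction.
\end{proof}

\begin{corollary}[{\cite[Theorem~1.3]{KS}}]\label{cor:KS}
For an integer $n\geq3$, there is no $n$-flimsy space, for any of the three notions of connectedness.
\end{corollary}

\begin{proof}
Such a space has no removable set of size $n$, so it is finite by Theorem~\ref{thm:finite}. But the complement of a point is then removable and has at least $n$ elements, contradicting \eqref{eq:nogap}.
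\end{proof}

\section{Obstructions at infinite cardinals}\label{sn:obstructions}

In this section, $\kappa$ is an infinite cardinal and $X$ is a $\kappa$-flimsy topological space. A set is \emph{small} if it has fewer than $\kappa$ elements, and $D\subseteq^*E$ means that $D\setminus E$ is small. Let $N$ be the set of points $x$ such that $\{x\}$ is not open. It contains the boundary of every open set. It is not small, since otherwise $X\setminus N$ would be infinite, discrete and connected.

\subsection{Cuts and their traces}

\begin{lemma}\label{lem:cuts}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The boundary of a non-trivial regular open set is not small.
\item Let $a,b$ be regular open sets with disjoint boundaries, not both equal to $X$. If $a\cap\partial b$ and $b\cap\partial a$ are small, then $a\cap b=\emptyset$.
\item If $S\subseteq N$ and $|S|=\kappa$, then $|\cB(S)|\geq\kappa$.
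\end{enumerate}
\end{lemma}

\begin{proof}
Point (i) holds because $X\setminus\partial a=a\sqcup\neg a$. Point (ii) follows from (i) and \eqref{eq:corner}.

For (iii), we first show that $\cB(S)$ has a non-trivial element. Partition $S$ into $\kappa$ pieces of size $\kappa$. If some piece has empty interior, call it $S'$. Otherwise, form $S'$ by picking one point in the interior of each piece. This set also has empty interior, since otherwise one of its points would be open. In both cases, $X\setminus S'$ is infinite, dense and disconnected. So it is covered by two non-empty open sets $O_1,O_2$ whose intersection lies in $S'$, and is therefore empty. The set $X\setminus\overline{O_2}$ is non-trivial and regular open, and its boundary is contained in $S'$.

Now apply this to $\kappa$ disjoint subsets of $S$ of size $\kappa$. The resulting sets have non-empty disjoint boundaries, so they are distinct.
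\end{proof}

The space $X$ may be much larger than $\kappa$, and it need not be $\mathrm T_1$. The next proposition removes both difficulties: there is a set of size at most $\kappa$ that detects all cuts with boundary in a suitable set $A$.

\begin{proposition}\label{prop:local}
There are disjoint sets $A,C\subseteq N$ with $|A|=\kappa$ and $|C|\leq\kappa$ such that every non-empty member of $\cB(A)$ meets $C$.
\end{proposition}

\begin{proof}
Assume that there are no such sets.

\emph{Step 1: there is no family $(c_\xi)_{\xi<\kappa}$ of pairwise disjoint regular open sets, each meeting $N$ and having a boundary of size at most $\kappa$.}
Given such a family, pick $y_\xi\in c_\xi\cap N$, and let $A:=\{y_\xi:\xi<\kappa\}$ and $C:=\bigcup_\xi\partial c_\xi$. These sets are disjoint, and $C\neq\emptyset$. By assumption, some non-empty $a\in\cB(A)$ avoids $C$. It is non-trivial, so $\partial a$ contains some $y_\xi$, and hence $a\cap c_\xi\neq\emptyset$. But $a\cap\partial c_\xi=\emptyset$ and $c_\xi\cap\partial a=\{y_\xi\}$, contradicting Lemma~\ref{lem:cuts}(ii).

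For $v\notin N$, put $e_v:=\overline{\{v\}}\setminus\{v\}$. This is a subset of $N$. It is not small, because $\{v\}$ is clopen in $X\setminus e_v$.

\emph{Step 2: every $S\subseteq N$ of size $\kappa$ contains $e_v$ for some $v\notin N$.}
Partition $S$ into sets $(S_\xi)_{\xi<\kappa}$ of size $\kappa$. Our assumption, applied to the pair $(S_\xi,S\setminus S_\xi)$, gives a non-empty $c_\xi\in\cB(S_\xi)$ avoiding $S\setminus S_\xi$. By Lemma~\ref{lem:cuts}(ii), the $c_\xi$ are pairwise disjoint. By Step~1, one of them avoids $N$. Any point $v$ of that $c_\xi$ satisfies $e_v\subseteq\partial c_\xi\subseteq S$.

\emph{Step 3: the contradiction.}
By Step~2, there is $w\notin N$ with $|e_w|=\kappa$. Applying Step~2 to $\kappa$ disjoint subsets of $e_w$ of size $\kappa$, we find $\kappa$ distinct points $v\notin N$, all different from $w$, with $e_v\subseteq e_w$. Divide them into disjoint sets $(T_\xi)_{\xi<\kappa}$ of size $\kappa$. Each $X\setminus T_\xi$ is closed and contains $e_w$, so it is disconnected. Write it as the disjoint union of non-empty closed sets $U_\xi\ni w$ and $V_\xi$.

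We have $e_w\subseteq U_\xi$. Hence $V_\xi$ contains no point $v$ of any $T_\eta$, since it would then contain $e_v$. So, for $\xi\neq\eta$, the open sets $O_\xi:=V_\xi\cup T_\xi$ satisfy $O_\xi\cap O_\eta=V_\xi\cap V_\eta$. This set is clopen and avoids $w$, so it is empty.

As $X$ is connected, $V_\xi$ is not open, and so it contains a point $y_\xi\in N$. By Step~2, there is $v\notin N$ with $e_v\subseteq\{y_\xi:\xi<\kappa\}$. Two distinct points $y_\xi,y_\eta$ then lie in $\overline{\{v\}}$, which gives $v\in O_\xi\cap O_\eta$. This is a contradiction.
\end{proof}

For the rest of the section, fix $A$ and $C$ as in Proposition~\ref{prop:local}. For $D\subseteq A$, consider the subalgebra
\[
\cB_D:=\{a\in\cB(A):\partial a\subseteq^*D\}.
\]
For $p,q\in C$, write $p\sim_Dq$ if no member of $\cB_D$ contains exactly one of $p$ and $q$. This is an equivalence relation on $C$. If $D'\subseteq^*D$, then $\cB_{D'}\subseteq\cB_D$, so $p\sim_Dq$ implies $p\sim_{D'}q$.

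\begin{lemma}\label{lem:classes}
Assume that $2^\theta<\kappa$ for all $\theta<\kappa$, as is the case for $\kappa=\aleph_0$. If $D\subseteq A$ has size $\kappa$, then $\sim_D$ has $\kappa$ classes.
\end{lemma}

\begin{proof}
The homomorphism $a\mapsto a\cap C$ has trivial kernel on $\cB(A)$, so it is injective. It sends each member of $\cB_D$ to a union of classes, and $|\cB_D|\geq\kappa$ by Lemma~\ref{lem:cuts}(iii).
\end{proof}

\subsection{There are no $\aleph_0$-flimsy spaces when $\fr<\fs$}\label{sn:no-omega}

\begin{proof}[Proof of Theorem~\ref{thm:omega}(i)]
Let $\kappa=\aleph_0$, and enumerate $C\times C$ as $(p_k,q_k)_{k<\omega}$. Define infinite sets $A=A_0\supseteq A_1\supseteq\cdots$ as follows. If some infinite $D\subseteq A_k$ satisfies $p_k\sim_Dq_k$, let $A_{k+1}$ be such a set. Otherwise, let $A_{k+1}:=A_k$. Choose an infinite $D_0\subseteq A$ with $D_0\subseteq^*A_k$ for all $k$.

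If $D\subseteq D_0$ is infinite and $p_k\sim_Dq_k$, then $D\cap A_k$ witnesses the first alternative at step $k$, so $p_k\sim_{D_0}q_k$. By Lemma~\ref{lem:classes}, there is therefore an infinite $B\subseteq C$ whose points are pairwise inequivalent under $\sim_D$, for \emph{every} infinite $D\subseteq D_0$.

Let $\cR$ be a family of $\fr$ infinite subsets of $D_0$ such that no set splits them all. For $D\in\cR$ and distinct $p,q\in B$, choose $a_{D,p,q}\in\cB_D$ containing exactly one of $p$ and $q$. We have chosen at most $\fr<\fs$ sets, so some infinite $E\subseteq B$ is split by none of them.

By Lemma~\ref{lem:cuts}, there is a non-trivial $b\in\cB(E)$, and there are distinct $p,q\in\partial b$. Pick $D\in\cR$ not split by $b$, and let $a:=a_{D,p,q}$. Note that $D$ avoids $\partial b$, while $E$ avoids $\partial a$. Replacing $a$ by $\neg a$ and $b$ by $\neg b$ if necessary, we may thus assume that $a\cap E$ and $b\cap D$ are finite. Then $a\cap\partial b$ and $b\cap\partial a$ are finite, so $a\cap b=\emptyset$ by Lemma~\ref{lem:cuts}(ii). But the open set $a$ contains one of the points $p,q\in\overline b$. This is a contradiction.
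\end{proof}

\subsection{A singular cardinal without flimsy spaces}\label{sn:singular}

The filters in this subsection are proper and contain the complements of all small sets. In particular, their members have size $\kappa$. A filter $\cF$ is \emph{$\theta$-directed} if, for any family of fewer than $\theta$ members $W$ of $\cF$, some $D\in\cF$ satisfies $D\subseteq^*W$ for all of them. A \emph{base} of $\cF$ is a subfamily $\cD$ such that every $W\in\cF$ satisfies $D\subseteq^*W$ for some $D\in\cD$.

\begin{proposition}\label{prop:filters}
Let $\kappa$ be a strong limit cardinal and let $\mu\geq\kappa$. Suppose that $\cF_0,\cF_1$ are filters on $\kappa$ such that:
\begin{enumerate}[label=(\alph*)]
\item the Boolean algebras $\cP(\kappa)/\cF_0$ and $\cP(\kappa)/\cF_1$ are small;
\item $\cF_0$ is $\kappa^+$-directed and has a base $\cD$ of size at most $\mu$;
\item $\cF_1$ is $\mu^+$-directed.
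\end{enumerate}
Then there is no $\kappa$-flimsy space.
\end{proposition}

\begin{proof}
Let $X,A,C$ be as above, and use a bijection to regard $\cF_0$ as a filter on $A$. There are at most $\kappa$ pairs of points of $C$. By (b), there is therefore $D_0\in\cF_0$ such that any pair equivalent under some $\sim_D$ with $D\in\cF_0$ is equivalent under $\sim_{D_0}$. Lemma~\ref{lem:classes} then gives a set $B\subseteq C$ of $\kappa$ points that are pairwise inequivalent under every $\sim_D$ with $D\in\cF_0$. Regard $\cF_1$ as a filter on $B$.

For $D\in\cF_0$, let
\[
\cI_D:=\{a\in\cB_D:B\setminus a\in\cF_1\},\qquad Q_D:=B\setminus\bigcup\cI_D.
\]
The ideal $\cI_D$ is the kernel of the natural homomorphism $\cB_D\to\cP(B)/\cF_1$, so $\cB_D/\cI_D$ is small. Each $q\in Q_D$ defines a homomorphism $\cB_D/\cI_D\to\{0,1\}$, which records whether $q\in a$. By the choice of $B$, distinct points give distinct homomorphisms. Since $\kappa$ is a strong limit, $Q_D$ is small.

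If $D'\subseteq^*D$, then $Q_D\subseteq Q_{D'}$. Since $|B|=\kappa$ and $\cF_0$ is $\kappa^+$-directed, the union $Q$ of all the $Q_D$ equals one of them. Thus $Q$ is small.

For $q\in B\setminus Q$ and $D\in\cD$, choose $a_{q,D}\in\cI_D$ containing $q$. By (c), there is $E\subseteq B\setminus Q$ of size $\kappa$ such that every $E\cap a_{q,D}$ is small. By (a) and Lemma~\ref{lem:cuts}(iii), the homomorphism $\cB(E)\to\cP(A)/\cF_0$ is not injective. So some non-empty $b\in\cB(E)$ satisfies $A\setminus b\in\cF_0$, and in particular $b\neq X$.

Choose $q\in\partial b$, and $D\in\cD$ with $D\cap b$ small. Lemma~\ref{lem:cuts}(ii) gives $a_{q,D}\cap b=\emptyset$, although $a_{q,D}$ is a neighborhood of $q\in\overline b$. This is a contradiction.
\end{proof}

A product of regular cardinals indexed by $\omega$ has \emph{true cofinality} $\theta$ if $\theta$ is regular and the product, ordered by eventual domination, has an increasing cofinal sequence of length $\theta$. We use the following result of Garti, Magidor and Shelah.

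\begin{theorem}[{\cite[Theorem~2.6]{GMS}}]\label{thm:GMS}
Relative to a strong cardinal with three measurable cardinals above it, the following is consistent. There are a cardinal $\kappa$ below which GCH holds, and regular cardinals $\mu_0,\mu_1$ with $\kappa<\mu_0<\mu_0^+<\mu_1$. For each $j\in\{0,1\}$, there is an increasing sequence $(\lambda_n)_{n<\omega}$ of measurable cardinals with supremum $\kappa$ such that $\prod_n\lambda_n$ and $\prod_n\lambda_n^+$ have true cofinalities $\mu_j$ and $\mu_j^+$, respectively.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
Work in the situation of Theorem~\ref{thm:GMS}, where $\kappa$ is a singular strong limit. We build filters by the method of \cite{GS,GMS}. Fix $j$ and the corresponding sequence $(\lambda_n)$. Choose a normal ultrafilter $U_n$ on each $\lambda_n$, and let
\[
\cF_j:=\{W\subseteq\kappa:W\cap\lambda_n\in U_n\text{ for all large }n\}.
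\]
This is a proper filter containing the complements of small sets. The quotient $\cP(\kappa)/\cF_j$ embeds in $\cP(\omega)$ modulo finite sets, so it is small.

Enumerate $U_n$ in order type $2^{\lambda_n}=\lambda_n^+$ and take diagonal intersections of initial segments. This gives sets $A_{n,\alpha}\in U_n$, for $\alpha<\lambda_n^+$, such that for each $W\in U_n$ the set $A_{n,\alpha}\setminus W$ is bounded in $\lambda_n$ for all large $\alpha$. For $f\in\prod_n\lambda_n^+$ and $g\in\prod_n\lambda_n$, put
\[
D_{f,g}:=\bigcup_n\bigl(A_{n,f(n)}\setminus g(n)\bigr)\in\cF_j.
\]
For each $W\in\cF_j$ there is an $f_W$ with the following property: for any $f$ eventually above $f_W$ there is a $g_{W,f}$ such that $D_{f,g}\subseteq^*W$ whenever $g$ is eventually above $g_{W,f}$.

Letting $f$ and $g$ range over cofinal sequences, we get a base of $\cF_j$ of size at most $\mu_j^+$. Given fewer than $\mu_j$ sets $W\in\cF_j$, we can choose $f$ eventually above all the $f_W$, and then $g$ eventually above all the $g_{W,f}$. So $\cF_j$ is $\mu_j$-directed. Proposition~\ref{prop:filters} now applies with $\mu=\mu_0^+$.
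\end{proof}

\section{Flimsy spaces from colorings}\label{sn:spaces}

\begin{definition}\label{def:system}
Let $\kappa\leq\lambda\leq2^\kappa$ be infinite cardinals. A \emph{$(\kappa,\lambda)$-system} consists of a family $\cS$ of subsets of $\lambda$ of size $\kappa$ and, for each $S\in\cS$, an ordinal $\rho(S)$ (its \emph{rank}) and a map $h_S\colon\lambda\to\lambda$, such that:
\begin{enumerate}[label=\bfseries(H\arabic*)]
\item every subset of $\lambda$ of size $\kappa$ contains a member of $\cS$;
\item if $S\in\cS$, if $\cT$ is a finite set of members of $\cS$ of rank at least $\rho(S)$, and if $i<\kappa$, then there are $\kappa$ points $x\in S$ with $h_T(x)=i$ for all $T\in\cT$;
\item if $\cT\subseteq\cS$ is finite and $i<\lambda$, then there are $\lambda$ points $x\notin\bigcup\cT$ with $h_T(x)=i$ for all $T\in\cT$.
\end{enumerate}
It is a \emph{$\sigma$-system} if (H3) also holds for all countable $\cT$.
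\end{definition}

\begin{theorem}\label{thm:system}
If there is a $(\kappa,\lambda)$-system, then there is a Hausdorff strongly $\kappa$-flimsy space of cardinality $\lambda$. If it is a $\sigma$-system and $\lambda\geq\fc$, then the space can be chosen Tychonoff.
\end{theorem}

We prove the two assertions in turn. The underlying set is $X:=\lambda$. Let $I$ be the set of triples $\alpha=(S_\alpha,p_\alpha,q_\alpha)$, where $S_\alpha\in\cS$ and $p_\alpha,q_\alpha$ are distinct points of $X\setminus S_\alpha$. We have $|I|\leq\lambda^\kappa=2^\kappa$.

\subsection{The Hausdorff topology}\label{sn:hausdorff}

By the Hewitt--Marczewski--Pondiczery theorem, there is a family $(s_i)_{i<\lambda}$ in $\{-1,1\}^I$ such that $\{s_i:i<\kappa\}$ is dense. Fix any such family, and define $f_\alpha\colon X\to\{-1,0,1\}$ by
\begin{equation}\label{eq:f}
f_\alpha(x):=
\begin{cases}
0&\text{if }x\in S_\alpha,\\
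-1&\text{if }x=p_\alpha,\\
1&\text{if }x=q_\alpha,\\
s_i(\alpha),\text{ where }i=h_{S_\alpha}(x),&\text{otherwise.}
\end{cases}
\end{equation}
A \emph{pattern} is a map $u$ from a finite subset of $I$ to $\{-1,1\}$. The sets
\[
[u]:=\{x\in X:f_\alpha(x)=u(\alpha)\text{ for all }\alpha\in\dom u\}
\]
form a base of a topology $\tau$ on $X$.

Let $p\neq q$, and let $Y$ contain $p$ and $q$ and satisfy $|X\setminus Y|\geq\kappa$. By (H1), there is $\alpha=(S,p,q)\in I$ with $S\cap Y=\emptyset$. The disjoint open sets $f_\alpha^{-1}(-1)\ni p$ and $f_\alpha^{-1}(1)\ni q$ cover $Y$. So $Y$ is disconnected, and taking $Y=\{p,q\}$ shows that $\tau$ is Hausdorff. The first assertion of Theorem~\ref{thm:system} is thus reduced to the following.

\begin{proposition}\label{prop:connected}
If $|X\setminus Y|<\kappa$, then $Y$ is connected for $\tau$.
\end{proposition}

\begin{proof}
Every pattern $u$ extends to some $s_i$ with $i<\kappa$. Applying (H3) to the sets $S_\alpha$ with $\alpha\in\dom u$, we see that $[u]$ has $\lambda$ points. In particular, it meets $Y$.

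Suppose that $Y$ is the disjoint union of non-empty relatively open sets $Y_0$ and $Y_1$. Say that $u$ has \emph{type} $k$ if $[u]\cap Y\subseteq Y_k$. Types are inherited by extensions, no pattern has both types, and each point of $Y_k$ lies in $[w]$ for some $w$ of type $k$. Call $\alpha\in I$ \emph{pivotal} if there is a pattern $u$ with $\alpha\notin\dom u$ whose two extensions $u^+,u^-$ to $\dom u\cup\{\alpha\}$ have opposite types.

We claim that deleting a non-pivotal index $\beta$ from a pattern $u$ of type $k$ leaves a pattern $u'$ of type $k$. If not, $[u']$ contains a point of $Y_{1-k}$, so $u'$ has an extension $w$ of type $1-k$. Let $v$ be $w$ with $\beta$ deleted, if it is present. One of the two extensions of $v$ at $\beta$ extends $u$, and has type $k$. One of them extends $w$, and has type $1-k$. They cannot be the same extension, so $\beta$ is pivotal. This proves the claim.

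Some pattern has a type and the empty pattern has none, so pivotal indices exist. Choose a pivotal $\alpha$ for which $\rho(S_\alpha)$ is least, and a pattern $u$ witnessing that it is pivotal. By the claim, we may assume that every $\beta\in\dom u$ is pivotal, so that $\rho(S_\beta)\geq\rho(S_\alpha)$.

Choose $i<\kappa$ such that $s_i$ extends $u$. By (H2), there is $x\in S_\alpha\cap Y$ such that $x\neq p_\beta,q_\beta$ and $h_{S_\beta}(x)=i$ for all $\beta\in\dom u$. Then
\[
f_\alpha(x)=0\qquad\text{and}\qquad f_\beta(x)\in\{0,u(\beta)\}\quad\text{for all }\beta\in\dom u.
\]
Let $w$ be a pattern that has a type and satisfies $x\in[w]$. By the display, both $w\cup u^+$ and $w\cup u^-$ are patterns. One of them has both types, which is a contradiction.
\end{proof}

\subsection{A Tychonoff refinement}

We now assume that the system is a $\sigma$-system and that $\lambda\geq\fc$. Choose a dense set $P\subseteq\{-1,1\}^I$ of size at most $\kappa$. Let $Q$ be the convex hull of a dense subset of $(0,\infty)^I$ of size at most $\kappa$, so that $Q$ is connected and $|Q|\leq\lambda$. For $s\in P$, let $sQ$ be the set of coordinatewise products $sr$ with $r\in Q$. The union $PQ$ of these connected sets is dense in $\R^I$.

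Enumerate $PQ$, with repetitions allowed, as $(t_i)_{i<\lambda}$, in such a way that the sign vectors $s_i:=\sgn t_i$ with $i<\kappa$ exhaust $P$. Use these $s_i$ in Subsection~\ref{sn:hausdorff}. Define $g_\alpha\colon X\to\R$ by \eqref{eq:f} with $t_i$ in place of $s_i$, so that $f_\alpha=\sgn g_\alpha$. The map $G:=(g_\alpha)_{\alpha\in I}\colon X\to\R^I$ is injective. It therefore induces a Tychonoff topology $\tau'$ on $X$, which is finer than $\tau$. Sets that are disconnected for $\tau$ remain so for $\tau'$, and the next proposition completes the proof of Theorem~\ref{thm:system}.

\begin{proposition}
If $|X\setminus Y|<\kappa$, then $Y$ is connected for $\tau'$.
\end{proposition}

\begin{proof}
Since $\lambda$ is uncountable, the countable version of (H3) gives:
\begin{equation}\label{eq:onto}
\text{for every countable }J\subseteq I\text{ and every }i<\lambda,\text{ there is }y\in Y\text{ with }G(y)|_J=t_i|_J.
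\end{equation}
In particular, $G(Y)$ is dense in $\R^I$.

Let $Y=Y_0\sqcup Y_1$ be a partition into relatively $\tau'$-open sets, and let $Z_k$ be the closure of $G(Y_k)$ in $\R^I$. Then $Z_0\cup Z_1=\R^I$, and $G(Y_k)\cap Z_{1-k}=\emptyset$. By density, each $Z_k$ is the closure of an open subset of $\R^I$, so both depend on only countably many coordinates. By \eqref{eq:onto}, no point of $PQ$ lies in $Z_0\cap Z_1$. Each connected set $sQ$ is therefore contained in exactly one of $Z_0,Z_1$, and is disjoint from the other.

Let $x\in Y_k$. Choose a box $O=\prod_\alpha O_\alpha$ containing $G(x)$ and avoiding $Z_{1-k}$, where each $O_\alpha$ is open and $O_\alpha=\R$ for $\alpha$ outside a finite set $F$. Let $u$ be the pattern $\alpha\mapsto f_\alpha(x)$ on $\{\alpha\in F:f_\alpha(x)\neq0\}$. If $s\in P$ extends $u$, then every $O_\alpha$ contains a real number of sign $s(\alpha)$. So $sQ$ meets $O$, and hence $sQ\subseteq Z_k$. The union of these sets $sQ$ is dense in the open set
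\[
\{z\in\R^I:\sgn z_\alpha=u(\alpha)\text{ for all }\alpha\in\dom u\},
\]
which is therefore contained in $Z_k$. It follows that $x\in[u]\cap Y\subseteq Y_k$.

Thus $Y_0$ and $Y_1$ are relatively $\tau$-open. By Proposition~\ref{prop:connected}, one of them is empty.
\end{proof}

\section{Constructing the colorings}\label{sn:systems}

In each of the three constructions, we define a transfinite sequence of maps $h_\xi$ and put $h_S:=h_{\rho(S)}$.

\subsection{Under an instance of GCH}\label{sn:gch}

\begin{proof}[Proof of Theorem~\ref{thm:gch}]
Let $\lambda:=\kappa^+=2^\kappa$, so that $\lambda\geq\fc$. Let $\cS=\{S_\xi:\xi<\lambda\}$ list all subsets of $\lambda$ of size $\kappa$ without repetition, and put $\rho(S_\xi):=\xi$. Fix $\ell\colon\lambda\to\lambda$ all of whose fibers have size $\lambda$. We define $h_\xi$ recursively, so that all the sets
\[
M(\eta,F,i):=\{x\in S_\eta:h_\zeta(x)=i\text{ for all }\zeta\in F\}\qquad(F\subseteq[\eta,\lambda)\text{ finite},\ i<\kappa)
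\]
have size $\kappa$.

At step $\xi$, consider the $\kappa$ triples $(\eta,F,i)$ with $\eta\leq\xi$ and $F\subseteq[\eta,\xi)$. The corresponding sets have size $\kappa$. So they have pairwise disjoint subsets of size $\kappa$: list each triple $\kappa$ times in a sequence of length $\kappa$, and pick a new point each time. Let $h_\xi$ take the value $i$ on the subset chosen for $(\eta,F,i)$, and let it agree with $\ell$ elsewhere.

This yields (H2), and (H1) is trivial. Each $h_\xi$ differs from $\ell$ at no more than $\kappa$ points, so (H3) holds for countable families. Theorem~\ref{thm:system} applies.
\end{proof}

\subsection{The countable case}\label{sn:omega}

\begin{proof}[Proof of Theorem~\ref{thm:omega}(ii)]
We construct an $(\aleph_0,\aleph_0)$-system. Let $\cS$ be the family of infinite subsets of $\omega$ of density zero, which satisfies (H1). Fix a dominating family $(d_\eta)_{\eta<\fd}$ with $d_\eta(n)\geq2n$. Let $\rho(S)$ be the least $\eta$ such that $S$ meets $[n,d_\eta(n)]$ for all large $n$. We shall define $(h_\xi)_{\xi<\fd}$ so that
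\[
M(\eta,F,i):=\{n:h_\zeta\text{ is constantly }i\text{ on }[n,d_\eta(n)]\text{ for all }\zeta\in F\}
\]
is infinite for all $\eta<\fd$, all finite $F\subseteq[\eta,\fd)$ and all $i<\omega$. Then (H2) follows by taking $\eta=\rho(S)$. Condition (H3) follows by taking $\eta=0$, since a finite union of members of $\cS$ meets $[n,2n]$ in $o(n)$ points.

At step $\xi$, there are fewer than $\fd$ triples $(\eta,F,i)$ with $\eta\leq\xi$ and $F\subseteq[\eta,\xi)$. For each of them, choose an increasing $u\colon\omega\to\omega$ such that every interval $[m,u(m))$ contains some interval $[n,d_\eta(n)]$ with $n\in M(\eta,F,i)$. Choose an increasing $g$ with $g(m)>m$ for all $m$ that is not eventually dominated by any of the maps $u\circ u$. Put $m_0:=0$ and $m_{k+1}:=g(m_k)$.

For each $u$, the set $K_u:=\{k:u(m_k)\leq m_{k+1}\}$ is infinite. Otherwise, for all large $k$ and all $m\in[m_k,m_{k+1})$, we would have
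\[
g(m)\leq m_{k+2}<u(m_{k+1})\leq u(u(m_k))\leq u(u(m)).
\]

There are fewer than $\fd\leq\fr$ sets $K_u$. So some $P_0\subseteq\omega$ splits them all, some $P_1\subseteq\omega\setminus P_0$ splits all the sets $K_u\setminus P_0$, and so on. Adding the unused integers to $P_0$, we get a partition $(P_j)_{j<\omega}$ of $\omega$ in which every piece meets every $K_u$ in an infinite set. Let $h_\xi$ take the value $j$ on $[m_k,m_{k+1})$ whenever $k\in P_j$. Then each $M(\eta,F\cup\{\xi\},i)$ is infinite, which completes the recursion. Theorem~\ref{thm:system} applies.
\end{proof}

\subsection{Regular uncountable cardinals}\label{sn:regular}

Let $\kappa$ be regular and uncountable. As in the countable case, the maps $h_\xi$ will be constant on long intervals, now those determined by a club. Splitting sets built from intervals of clubs also appear in the work of Raghavan and Shelah \cite{RS}. The hypothesis $\fd\leq\fr$ is replaced by a diagonal argument that produces many ultrapowers with the same cofinality.

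Let $U$ be an ultrafilter on $\kappa$ containing all clubs, and let $\cf(U)$ be the cofinality of the linear order ${}^\kappa\kappa/U$. This is a regular cardinal, and it is at most $2^\kappa$. It exceeds $\kappa$: given maps $(g_j)_{j<\kappa}$, the map $\delta\mapsto(\sup_{j<\delta}g_j(\delta))+1$ exceeds each of them on a final segment of $\kappa$.

\begin{lemma}\label{lem:ultra}
There are a cardinal $\nu$, a map $\ell\colon\kappa\to\kappa$, and ultrafilters $(U_i)_{i<\kappa}$ on $\kappa$ containing all clubs, such that $\ell^{-1}(i)\in U_i$ and $\cf(U_i)=\nu$ for every $i<\kappa$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of cardinals at most $2^\kappa$. Giving $\kappa$ the discrete topology, choose a dense family $(s_j)_{j<\kappa}$ in the product space $\kappa^\Lambda$. Choose $z\colon\kappa\to\kappa$ all of whose fibers are stationary. For $\nu\in\Lambda$, put $\ell_\nu(\delta):=s_{z(\delta)}(\nu)$.

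Suppose that no pair $(\nu,\ell_\nu)$ is as required. Then for each $\nu\in\Lambda$ there is $\varphi(\nu)<\kappa$ such that no ultrafilter $U$ containing all clubs and the set $W_\nu:=\ell_\nu^{-1}(\varphi(\nu))$ has $\cf(U)=\nu$. By density, any finitely many of the sets $W_\nu$ contain a common fiber of $z$. Hence some ultrafilter $U$ contains all clubs and all the $W_\nu$. Taking $\nu=\cf(U)$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
We construct a $(\kappa,\kappa)$-system that is a $\sigma$-system. Take $\nu$, $\ell$ and $(U_i)$ from Lemma~\ref{lem:ultra}. For each $i$, let $(g^i_\xi)_{\xi<\nu}$ be increasing and cofinal in ${}^\kappa\kappa$ modulo $U_i$. Put $g_\xi(\delta):=g_\xi^{\ell(\delta)}(\delta)$. Since $g_\xi=g_\xi^i$ modulo $U_i$, the single sequence $(g_\xi)_{\xi<\nu}$ is increasing and cofinal modulo every $U_i$.

For $\xi<\nu$, the set $C_\xi:=\{\delta<\kappa:g_\xi(\gamma)<\delta\text{ for all }\gamma<\delta\}$ is a club containing $0$. Define
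\[
h_\xi(x):=\ell\bigl(\max(C_\xi\cap[0,x])\bigr).
\]
If $\delta\in C_\xi$, then the next element of $C_\xi$ exceeds $g_\xi(\delta)$. Therefore
\begin{equation}\label{eq:constant}
h_\xi(x)=\ell(\delta)\qquad\text{whenever }\delta\in C_\xi\text{ and }\delta\leq x\leq g_\xi(\delta).
\end{equation}

Let $\cS$ be the family of non-stationary subsets of $\kappa$ of size $\kappa$. Removing from an unbounded set its limit points leaves a member of $\cS$, so (H1) holds. For $S\in\cS$, let $n_S(\delta)$ be the least element of $S$ that is at least $\delta$. Since $\nu$ is regular and greater than $\kappa$, we can choose $\rho(S)<\nu$ such that $n_S\leq g_\xi$ modulo $U_i$ for all $i<\kappa$ and all $\xi\geq\rho(S)$.

To check (H2), let $S\in\cS$, let $F\subseteq[\rho(S),\nu)$ be finite, and let $i<\kappa$. The set
\[
\{\delta<\kappa:\ell(\delta)=i,\text{ and }\delta\in C_\xi\text{ and }n_S(\delta)\leq g_\xi(\delta)\text{ for all }\xi\in F\}
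\]
belongs to $U_i$, so it is unbounded. For $\delta$ in this set, the point $x=n_S(\delta)\in S$ satisfies $h_\xi(x)=i$ for all $\xi\in F$, by \eqref{eq:constant}. These points are unbounded in $\kappa$, which proves (H2).

Finally, let $\cT\subseteq\cS$ be countable and let $i<\kappa$. There is a club that avoids $\bigcup\cT$ and is contained in $C_{\rho(T)}$ for every $T\in\cT$. It meets $\ell^{-1}(i)$ in $\kappa$ points, and $h_{\rho(T)}=\ell$ on it for every $T\in\cT$. This is the countable version of (H3).

Theorem~\ref{thm:system} now gives the required Hausdorff space, and a Tychonoff one if $\kappa\geq\fc$. Conversely, a connected Tychonoff space with at least two points maps onto $[0,1]$, so it has at least $\fc$ points.
\end{proof}

\end{document}
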